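# Nucleon form factors: the space-time connection with zeros and a bounded remainder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Analyticity ties the high-energy fall-off of the proton magnetic form factor to its space-like values and its time-like modulus. The existing sum rule for the fall-off exponent drops the unphysical region without an error bound, extrapolates the space-like data, and assumes that there are no zeros. We derive exact sum rules that avoid all three steps. If there are at most $K$ zeros in the closed upper half-plane, wherever they lie, the exponent is given by the median eigenvalue of a $(2K+1)$-dimensional matrix problem built from data. For space-like accuracy $\varepsilon$ the error is $\varepsilon^\theta$ up to logarithms, where $\theta\simeq0.79$ does not depend on $K$. No method attains a higher power. In the zero-free case, a four-point rule and published data give a mean exponent $2.55\pm0.22$ above $17.4\ \mathrm{GeV}^2$, with all errors added linearly. The earlier determination was $2.27\pm0.36$.

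## 1 Introduction

The electromagnetic form factors (FFs) of the nucleon are measured in two separate regions of the squared momentum transfer $q^2$. Elastic scattering gives their values for $q^2<0$. Annihilation gives their moduli above the physical threshold $t_1=4M_N^2$. Both are values of functions analytic in the $q^2$ plane, cut from the theoretical threshold $t_0=4M_\pi^2$ to infinity. The unphysical region $(t_0,t_1)$ is not reached by either process.

For the normalized proton magnetic FF, $G=G_M^p/\mu_p$, quark counting predicts [1]

$$G(q^2)\sim(-q^2)^{-n},\qquad n=2,$$

up to logarithms. Pacetti [2] tested this prediction with the sum rule of Geshkenbein, Ioffe and Shifman [3], in which a sum of Legendre polynomials attenuates the unphysical region. He assumed that $G$ has no zeros, continued the data by a common power law for $q^2<-30\ \mathrm{GeV}^2$ and $q^2>20\ \mathrm{GeV}^2$, and found $n=2.27\pm0.36$. We know of no sharper determination of this kind.

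Here we bound the contribution of the unphysical region, use space-like values only where they are measured, and cancel the contribution of zeros without locating them. We then show that the resulting accuracy is optimal up to logarithms.

## 2 Dispersion relations

Put $x=q^2-t_0$ and $k=\sqrt{-x}$, so that the cut plane becomes $\mathrm{Re}\,k>0$. On the cut write $x=p^2$. The data cover $-Q^2_{\max}\le q^2\le0$ and $t_1\le q^2\le t_2$. Define

$$k_0=\sqrt{t_0},\qquad k_{\max}=\sqrt{t_0+Q^2_{\max}},\qquad x_i=p_i^2=t_i-t_0\quad(i=1,2),$$

$$g(k)=\ln G(t_0-k^2),\qquad u(p)=\ln|G(t_0+p^2)|,\qquad \nu(p)=-\tfrac12\,p\,u'(p).$$

Thus $g$ is measured on $I=[k_0,k_{\max}]$ and $u$ on $[p_1,p_2]$. The function $\nu$ is the local exponent. A tail $|G|\propto x^{-n}$ has $\nu=n$. A tail $|G|\propto(q^2)^{-n}$ has $\nu=n(1-t_0/q^2)$, which is within 0.5% of $n$ above $17\ \mathrm{GeV}^2$.

We call $G$ *admissible* if the following conditions hold.

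- **(H1)** $G$ is real analytic in the cut plane, with $G(0)=1$, $G>0$ on $[-Q^2_{\max},0]$, and finitely many zeros. It is continuous up to the cut and nonzero there, and $\ln|G|=O(\ln|q^2|)$ at infinity.
- **(H2)** For $p\ge p_2$, $u$ is locally absolutely continuous and $\nu$ is bounded.
- **(H3)** In the unphysical region, $p_1^{-1}\int_0^{p_1}|u|\,dp\le B$ for a given number $B$.

Some condition like (H3) is implicit whenever the unphysical region is neglected. It bounds only an average of $\ln|G|$, so narrow resonances cost little.

Let $\kappa_j$ be the zeros in the $k$ plane, repeated according to multiplicity. After division by their Blaschke product, $\ln|G|$ is harmonic and grows at most logarithmically, so it equals its Poisson integral. This gives the logarithmic dispersion relation [4]

$$g(k)=\frac2\pi\int_0^\infty\frac{k\,u(p)}{k^2+p^2}\,dp+\sum_j\ln\left|\frac{k-\kappa_j}{k+\kappa_j}\right|,\qquad k\in I. \tag{1}$$

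Two unknown terms stand between eq. (1) and the exponent.

- **The unphysical region.** It has been attenuated [2,3] or reconstructed by a regularized inversion [5]. Its role in other FF sum rules is discussed in Ref. [6].
- **The zeros.** For the pion, their absence has been tested by sum rules [7], imposed in fits [8], or established in limited domains [9]. The asymptotic phase fixes only the sum of $n$ and the number of zeros [10].

We deal with both by averaging eq. (1) over the space-like data, which is the idea of Ref. [3], with new weights.

## 3 Sum rules

For a finite real measure $\mu$ on $I$ define

$$W(p)=\frac2\pi\int\frac{k\,d\mu(k)}{k^2+p^2},\qquad V(p)=\int_p^\infty W\,dp'=\frac2\pi\int\arctan\frac kp\,d\mu(k).$$

The combination

$$D[\mu]=-\int g\,d\mu+\int_{p_1}^{p_2}Wu\,dp+V(p_2)\,u(p_2) \tag{2}$$

contains only measurable quantities. Integrate eq. (1) against $\mu$, and integrate by parts for $p>p_2$. The boundary term at infinity vanishes because $V=O(1/p)$. We obtain the exact identity

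$$2\int_{p_2}^\infty V\nu\,\frac{dp}p=D[\mu]+\int_0^{p_1}Wu\,dp+\sum_j\int\ln\left|\frac{k-\kappa_j}{k+\kappa_j}\right|d\mu(k). \tag{3}$$

### 3.1 Form factor without zeros

Take points $k_0<k_1<\dots<k_J$ in $I$, and put

$$y=\sqrt{1-\frac{x_1}{x}},\qquad y_j=\sqrt{1+\frac{x_1}{k_j^2}},\qquad R(x)=\frac12\left[\prod_{j<J}\frac{y_j+y}{y_j-y}+\prod_{j<J}\frac{y_j-y}{y_j+y}\right].$$

This is a Chebyshev–Markov rational function [11]. Being even in $y$, it is rational in $x$. It is finite at infinity, and its only poles are simple ones at $x=-k_j^2$, $j<J$.

For $0<x\le x_1$, $y$ is imaginary and the products have unit modulus, so $|R|\le1$. For $x\ge x_1$ the products are positive and reciprocal, so $R\ge1$.

Define weights $\mu_j$ by the partial fractions

$$\frac{R(x)}{x+k_J^2}=\sum_{j=0}^J\frac{\mu_jk_j}{x+k_j^2}.$$

Taking residues gives

$$\mu_J=\frac{R(-k_J^2)}{k_J},\qquad \mu_j=-\frac{2k_j(k_j^2+x_1)}{x_1(k_J^2-k_j^2)}\prod_{i<J,\ i\ne j}\frac{y_i+y_j}{y_i-y_j}\quad(j<J). \tag{4}$$

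For $\mu=\sum_j\mu_j\delta_{k_j}$ we have $W=(2/\pi)R(p^2)/(p^2+k_J^2)$. Hence $|W|\le2/(\pi k_J^2)$ in the unphysical region, while $W$ and $V$ are positive above it. With $\mathrm{Ti}_2(w)=\int_0^w\arctan t\,dt/t$, set

$$N(p)=2\int_p^\infty V\frac{dp'}{p'}=\frac4\pi\sum_j\mu_j\,\mathrm{Ti}_2\!\left(\frac{k_j}{p}\right),\qquad \bar n=\frac{2}{N(p_2)}\int_{p_2}^\infty V\nu\,\frac{dp}p .$$

The number $\bar n$ is an average of the local exponent above $t_2$, with a known positive weight. It equals $n$ if $\nu\equiv n$ there, but no power law has to be assumed. Equation (3) and (H3) now give our first result.

**Theorem 1.** *For every admissible $G$ without zeros,*

$$\left|\bar n-\frac{D[\mu]}{N(p_2)}\right|\le\frac{2p_1B}{\pi k_J^2\,N(p_2)}. \tag{5}$$

### 3.2 Form factor with zeros

Suppose now that $G$ has at most $K$ distinct zeros with $\mathrm{Im}\,q^2\ge0$. Their positions and multiplicities are unknown. We arrange for the last term of eq. (3) to be a quadratic form of low rank.

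In the $x$ plane let $E=[-k_{\max}^2,-k_0^2]$ be the space-like window and $U=[0,x_1]$ the unphysical region. Let $\varphi$ map the complement of $E\cup U$ in the Riemann sphere conformally onto an annulus $1<|\varphi|<\rho$, with $U$ corresponding to the inner circle and $\varphi(x_1)=1$. Put

$$\omega=\frac{\ln|\varphi|}{\ln\rho},\qquad \theta=\omega(\infty),\qquad \omega_2=\omega(x_2),\qquad Y=\tfrac12\left(\varphi+\varphi^{-1}\right).$$

Along the real axis, from $x_1$ through infinity to $-k^2_{\max}$, $\varphi$ increases from 1 to $\rho$. In particular $0<\omega_2<\theta<1$.

The function $Y$ has the same real value on both edges of $U$, so it is analytic there. It maps the complement of $E$ conformally onto the interior $\mathcal E$ of the ellipse with foci $\pm1$ and semi-axis sum $\rho$, and it maps $U$ onto $[-1,1]$. Elliptic variables of this type go back to Cutkosky, Deo and Ciulli [12].

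We also need

$$\chi(x)=\left(\sqrt{x+k_0^2}+\sqrt{x+k_{\max}^2}\right)^{-2},$$

which is analytic off $E$, positive for $x\ge0$, and behaves as $1/(4x)$ at infinity.

Let $T_m$ be the Chebyshev polynomial of degree $m\ge1$. For a real polynomial $f$ of degree at most $2K$, define

$$A_f(x)=\chi(x)\,T_m(Y)\,f(Y)^2,\qquad d\mu_f(k)=d\left[k\,\mathrm{Im}A_f(-k^2+i0)\right]. \tag{6}$$

The bracket is continuous, has bounded variation, and vanishes at both ends of $I$. Cauchy's formula reads

$$A_f(x)=-\frac2\pi\int_I\frac{k\,\mathrm{Im}A_f(-k^2+i0)}{k^2+x}\,dk .$$

One integration by parts therefore gives

$$V_f(p)=pA_f(p^2),\qquad \int\ln\left|\frac{k-\kappa}{k+\kappa}\right|d\mu_f=\pi\,\mathrm{Re}\left[\kappa A_f(-\kappa^2)\right],$$

and eq. (3) becomes

$$2\int_{p_2}^\infty A_f\,\nu\,dp=D[\mu_f]+\int_0^{p_1}W_fu\,dp+\pi\sum_j\mathrm{Re}\left[\kappa_jA_f(-\kappa_j^2)\right]. \tag{7}$$

Suppose that $g$ is known on $I$ within $\varepsilon$, and $u$ on $[p_1,p_2]$ within $\varepsilon'$. Let $\mathcal D(f)$ be $D[\mu_f]$ evaluated with the measured functions, and let $\mathcal N(f)=2\int_{p_2}^\infty A_f\,dp$. Both are quadratic forms on a real space of dimension $2K+1$. In the monomial basis they are Hankel matrices, and $\mathcal N$ is positive definite.

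Let $\lambda_1\le\dots\le\lambda_{2K+1}$ be the roots of $\det(\mathcal D-\lambda\mathcal N)=0$. Our estimate of the exponent is their median,

$$\hat n=\lambda_{K+1}. \tag{8}$$

To bound its error, define

$$\eta=\max_{f\ne0}\frac{\varepsilon\|\mu_f\|+\varepsilon'\left(|V_f(p_2)|+\int_{p_1}^{p_2}|W_f|\,dp\right)+p_1B\max_{[0,p_1]}|W_f|}{\mathcal N(f)}, \tag{9}$$

where $\|\mu_f\|$ is the total variation. This number does not depend on the zeros.

A real zero, or a conjugate pair of zeros, contributes $\mathrm{Re}[c\,f(Y_*)^2]$ to eq. (7), for some complex numbers $c$ and $Y_*$. With $w=\sqrt c\,f(Y_*)$, this contribution is

$$(\mathrm{Re}\,w-\mathrm{Im}\,w)(\mathrm{Re}\,w+\mathrm{Im}\,w).$$

It vanishes under the single real linear condition $\mathrm{Re}\,w=\mathrm{Im}\,w$. There are at most $K$ such conditions. Hence there is a subspace $S$ of dimension $K+1$ on which the sum over zeros vanishes identically.

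For nonzero $f\in S$, eqs. (7) and (9) give

$$\left|\frac{\mathcal D(f)}{\mathcal N(f)}-\frac{\int_{p_2}^\infty A_f\,\nu\,dp}{\int_{p_2}^\infty A_f\,dp}\right|\le\eta. \tag{10}$$

The second ratio is an average of $\nu$ with nonnegative weight.

We do not know $S$, but we do not need to. By the Courant–Fischer theorem, the median eigenvalue has both representations

$$\lambda_{K+1}=\min_{\dim S'=K+1}\ \max_{f\in S'}\frac{\mathcal D(f)}{\mathcal N(f)}=\max_{\dim S'=K+1}\ \min_{f\in S'}\frac{\mathcal D(f)}{\mathcal N(f)} .$$

Choosing $S'=S$ in each places $\hat n$ between the extreme values of $\mathcal D/\mathcal N$ on $S$. This proves the following.

**Theorem 2.** *Let $G$ be admissible, with at most $K$ distinct zeros in $\mathrm{Im}\,q^2\ge0$. If $n_-\le\nu\le n_+$ above $t_2$, then*

$$n_--\eta\le\hat n\le n_++\eta .$$

*In particular, $|\hat n-n|\le\eta$ for a tail with $\nu\equiv n$.*

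The signature count behind this argument is Hermite's. Moments of the logarithmic derivative, and their Hankel matrices, are established tools for locating zeros [13]. Their use here, to cancel the zeros and extract the exponent as a median, is new to our knowledge.

### 3.3 Accuracy

Below, $c$ and $C$ denote positive constants that depend only on $K$ and the kinematic limits. Normalize $f$ by $\max_{\overline{\mathcal E}}|f|=1$, so that $f'$ is also bounded.

For $|\varphi|\ge1$ we have $|T_m(Y)|\le|\varphi|^m$ and $|T_m'(Y)|\le m^2|\varphi|^m$. The functions $Y$ and $\chi$ are smooth on $[0,x_2]$ and have bounded variation along $E$. The numerator of eq. (9) is therefore at most

$$Cm^2\left(\rho^m\varepsilon+\rho^{m\omega_2}\varepsilon'+B\right).$$

For the denominator, keep only the range $mx_2\le x\le2mx_2$. Since $Y$ is conformal at infinity, on this range:

- $\omega\ge\theta-C/m$, so $T_m(Y)\ge\varphi^m/2\ge c\rho^{m\theta}$;
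- $|dY/dx|$ is comparable to $x^{-2}$, so $\chi\,dp\ge c\,m^{1/2}dY$;
- $Y$ sweeps an interval of length at least $c/m$.

On a real interval of length $h$ inside $\mathcal E$, rescaling and the equivalence of norms on polynomials of degree at most $2K$ give $\int f^2dY\ge c\,h^{4K+1}$. Thus

$$\mathcal N(f)\ge c\,m^{-4K-1/2}\rho^{m\theta}, \tag{11}$$

and

$$\eta\le C\,m^{4K+5/2}\rho^{-m\theta}\left(\rho^m\varepsilon+\rho^{m\omega_2}\varepsilon'+B\right).$$

We balance the terms by choosing $m=\lceil\ln(1/\varepsilon)/\ln\rho\rceil$.

Suppose finally that $\nu$ is not constant but tends to $n$, as it does for a power law with logarithmic corrections. For fixed $p'>p_2$, the range $[p_2,p']$ contributes at most $C\rho^{m\omega(p'^2)}$ to $\mathcal N(f)$, with $C$ now depending on $p'$. Since $\omega(p'^2)<\theta$, eq. (11) shows that its share tends to zero, uniformly in $f$. The averages in eq. (10) therefore tend to $n$.

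**Theorem 3.** *In the setting of Theorem 2, with this choice of $m$ and $\varepsilon<1/2$,*

$$\eta\le C\left(1+B+\varepsilon'\varepsilon^{-\omega_2}\right)\varepsilon^{\theta}\,\ln^{4K+5/2}(1/\varepsilon). \tag{12}$$

*If $\nu(p)\to n$ as $p\to\infty$, then $\hat n\to n$ as $\varepsilon\to0$ with $\varepsilon'$ bounded.*

The zeros thus cost only logarithms. The rate $\varepsilon^\theta$ requires only $\varepsilon'\lesssim\varepsilon^{\omega_2}$, so the time-like data may be less precise than the space-like data.

The exponents are explicit. By the Schwarz–Christoffel formula, $d\ln\varphi$ is proportional to $dx/\sqrt{x(x-x_1)(x+k_0^2)(x+k_{\max}^2)}$. In terms of the elliptic integral $F(\phi|\beta)=\int_0^\phi(1-\beta\sin^2t)^{-1/2}dt$,

$$\theta=\frac{F(\arcsin\sqrt\alpha\,|\,\beta)}{F(\pi/2\,|\,\beta)},\qquad \alpha=\frac{Q^2_{\max}+t_0}{Q^2_{\max}+t_1},\qquad \beta=\frac{t_0}{\alpha t_1}. \tag{13}$$

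To obtain $\omega_2$, replace $\alpha$ in the arcsine by $\alpha(t_2-t_1)/(t_2-t_0)$. For the windows of Ref. [2], $Q^2_{\max}=30\ \mathrm{GeV}^2$ and $t_2=20\ \mathrm{GeV}^2$, this gives

$$\theta\simeq0.79,\qquad \omega_2\simeq0.66 .$$

### 3.4 Optimality

Harmonic measures are known to govern the stability of analytic continuation [14]. We now show that $\theta$ is the exact exponent of the present problem.

Fix an admissible $G$ with $\nu\equiv n$ above $t_2$ and with strict inequality in (H3). Constants may now depend on the margin in (H3). The function

$$\Lambda(k)=\frac4\pi\,\mathrm{Ti}_2\!\left(\frac{k}{p_2}\right)$$

is analytic for $\mathrm{Re}\,k>0$ and continuous up to the boundary. There $\mathrm{Re}\,\Lambda(\pm ip)$ equals $2\ln(p/p_2)$ for $p\ge p_2$ and zero otherwise. Multiplying $G$ by $e^{-\delta\Lambda}$ therefore raises the exponent by $\delta$ and leaves the modulus unchanged below $t_2$. It remains to hide this change from the space-like data.

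Exchange the roles of $E$ and $U$ by setting $\tilde Y=\frac12(\rho/\varphi+\varphi/\rho)$. This maps the complement of $U$ onto $\mathcal E$, and $E$ onto $[-1,1]$. Let

$$b(k)=k\left(\sqrt{-x}+\sqrt{x_1-x}\right)^{-2}.$$

The function $b$ is bounded in the half-plane and positive on $I$. It is purely imaginary on the cut for $p\ge p_1$, where $\tilde Y$ is real.

As a function of $x$, the ratio $\Lambda/b$ is analytic off $[0,\infty)$ and bounded by $C(1+|x|)$. The region $\omega\ge\theta+1/m$ avoids the cut. It lies in $|x|\le Cm$, because $\omega$ is smooth in $1/x$ at infinity. In the $\tilde Y$ plane this region is the ellipse with semi-axis sum $r=\rho^{1-\theta-1/m}$, which exceeds 1 for large $m$. Bernstein's estimate then gives

$$\Lambda/b=\sum_ja_jT_j(\tilde Y),\qquad a_j\ \text{real},\qquad |a_j|\le Cm\,r^{-j}.$$

Let $\Sigma_m$ be the partial sum of degree $m$, shifted by a constant so that it is exact at $k_0$. Summing geometric series,

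$$|\Sigma_m-\Lambda/b|\le Cm\rho^{-(1-\theta)m}\ \text{ on }E,\qquad |\Sigma_m|\le Cm\rho^{\theta m}\ \text{ on }\overline{\mathcal E}.$$

Take $m$ as in Theorem 3 and $\delta=c\rho^{-\theta m}/m$, and define

$$G_1=G\,\exp\left[\delta\,(b\Sigma_m-\Lambda)\right].$$

Then $G_1(0)=1$. The zeros are unchanged, and so is the modulus on $[t_1,t_2]$. The tail exponent is $n+\delta$. For small enough $c$, the function $g$ changes by at most $C\delta m\rho^{-(1-\theta)m}\le\varepsilon$. In the unphysical region $u$ changes by at most $C\delta m\rho^{\theta m}$, which is within the margin of (H3).

Next, remove the bound on the number of zeros and take any $0<\delta<n$. The function $e^{-\delta\Lambda}$ has modulus at most 1 in the half-plane. By Carathéodory's theorem [15], truncating its Schur algorithm at $k_0$ gives finite Blaschke products $\mathcal B_l$ that agree with it at $k_0$ and converge to it uniformly on $I$. They are real on the real axis because the Schur parameters are real. For large $l$, the function $G_2=G\,e^{\delta\Lambda}\mathcal B_l$ is admissible, has exponent $n-\delta$, and is as close to $G$ on $I$ as we wish.

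**Theorem 4.** *Let $G$ be as above, and let $\varepsilon$ be small.*

*(a) There is an admissible FF with the same zeros, the same modulus on $[t_1,t_2]$, and $g$ changed by at most $\varepsilon$, whose tail exponent exceeds $n$ by at least $c\,\varepsilon^\theta/\ln(1/\varepsilon)$. Hence no method has a worst-case error $O(\varepsilon^{\theta'})$ with $\theta'>\theta$, even with exact time-like data and no zeros.*

*(b) If the number of zeros is unrestricted, every exponent in $(0,n)$ is realized by an admissible FF with the same modulus on all of $[t_0,t_2]$ and $g$ changed by at most $\varepsilon$.*

So the power in eq. (12) is optimal, and a restriction on the zeros cannot be dropped altogether.

## 4 Check for the asymptotic behavior

We apply Theorem 1, keeping the zero-free hypothesis of Ref. [2]. No fit is performed. Every number below follows by hand from published values. Units are powers of GeV, with $t_0=0.07792$, $t_1=3.52142$ and $t_2=4.170^2\simeq17.4$, so that $p_1=1.8557$ and $p_2=4.1606$.

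**Space-like input.** We use $G(0)=1$ and three values from Christy et al. [16]. Their Table III gives $G/G_D=1.000(11)$ at $Q^2=5.994$ and $0.840(25)$ at $Q^2=15.721$, where $G_D=(1+Q^2/0.71)^{-2}$. Their global fit gives $G=0.17736$ at $Q^2=1$, to which we assign 3%. We also allow a common 3% shift of these three values, for normalization and two-photon exchange. The weights follow from eq. (4).

| $Q_j^2$ | $k_j$ | $\mu_j$ | $g(k_j)$ | tolerance on $g$ |
|---|---|---|---|---|
| 0 | 0.27914 | −0.0993 | 0 | 0 |
| 1 | 1.03823 | 1.4402 | −1.7296 | 0.030 |
| 5.994 | 2.46413 | −8.4579 | −4.4904 | 0.011 |
| 15.721 | 3.97478 | 9.2921 | −6.4577 | 0.030 |

As a check, $\sum_j\mu_jk_j=17.560=R(\infty)$. The required sums are

$$V(p_1)=2.1841,\qquad V(p_2)=1.8518,\qquad N(p_1)=8.0523,\qquad N(p_2)=4.7083,$$

and $\sum_j\mu_jg(k_j)=-24.517$.

**Time-like input.** At $t_2$, CLEO-c data [17] give $|G_M^p|=0.76(4)(2)\times10^{-2}$ if $|G_E^p|=|G_M^p|$, and 5% more if $G_E^p=0$. Adding the three uncertainties linearly, $u(p_2)=-5.907\pm0.13$.

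Between $t_1$ and $t_2$ we assume the band

$$u(p)=-6.05+2.5\,\ln(p_2^2/p^2)\pm0.3 .$$

All the separated values of $|G_M^p|$ in Table I of BESIII [18], and both values of Ref. [17], lie within 0.22 of its center. The band only has to hold on average with the weight $W$. The two integrals needed are

$$\int_{p_1}^{p_2}W\,dp=V(p_1)-V(p_2)=0.3323,$$

$$\int_{p_1}^{p_2}W\ln\frac{p_2^2}{p^2}\,dp=V(p_1)\ln\frac{p_2^2}{p_1^2}-N(p_1)+N(p_2)=0.1831 .$$

**Unphysical region.** The bound in eq. (5) is $0.0159\,B$. We take $B=3$, which allows $|G|$ to differ from 1 by a typical factor of 20. For comparison, the dipole $G_D$, double pole included, has a mean $|u|$ below 2.

Equation (2) now gives

$$D=24.517-1.553-10.938=12.026,\qquad D/N(p_2)=2.554 .$$

| Source | Error on $\bar n$ |
|---|---|
| Three space-like points | $0.009+0.020+0.059$ |
| Common space-like shift | 0.014 |
| Modulus at $t_2$ | 0.051 |
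| Time-like band | 0.021 |
| Unphysical region | 0.048 |

Adding everything linearly, which covers any correlation, we obtain

$$\boxed{\bar n=2.55\pm0.22.} \tag{14}$$

If the experimental entries are instead added in quadrature, $\bar n=2.55\pm0.09\,(\text{data})\pm0.05\,(\text{unphysical region})$.

This agrees with $2.27\pm0.36$ and has a smaller error, although no space-like extrapolation is made. Part of the gain comes from newer data. The comparison also involves a slightly lower starting point for the tail, 17.4 instead of $20\ \mathrm{GeV}^2$.

Unlike the earlier interval, eq. (14) excludes the bare counting value. With the stated tolerances and no zeros, $\bar n=2$ would require $B>23$. The factor $\alpha_s^2$ of perturbative QCD raises the local exponent to about $2+2L/(L^2+\pi^2)\le2.32$, where $L=\ln(q^2/\Lambda_{\rm QCD}^2)$. This comes close to the lower end of the interval. There is no conflict with $n=2$ at infinity, because $\bar n$ is an average dominated by finite energies.

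Equation (14) is conditional on the absence of zeros, on $B$, on the time-like band, and on experimental errors used as tolerances. The point $t_2$ lies on the $\psi(4160)$, whose contribution Ref. [17] estimates to be negligible. Using the center of the band there would lower $\bar n$ by 0.06. We have not evaluated the matrix rule (8) on data. Its sensitivity to noise grows with $K$, and we do not claim that present data give a useful interval for $K\ge1$.

In conclusion, the connection between space-like and time-like data determines the fall-off exponent with a bounded remainder for any bounded number of zeros, at a rate that is optimal up to logarithms. Under the stated inputs, either $G_M^p$ has a zero, or its time-like modulus above $17.4\ \mathrm{GeV}^2$ falls on average faster than $(q^2)^{-2}$.
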